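# Isomorphisms of truncated shifted Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider truncated shifted Yangians of types $A$, $D$, $E$ with dominant shift, that is, quantized Coulomb branches of the corresponding quiver gauge theories. We determine when two of them are isomorphic as associative algebras. The parameters are arbitrary complex numbers, and the isomorphism need not respect any filtration or grading. We show that the algebra determines the Dynkin diagram and both weights, and that it determines the parameters up to a translation and a change of sign on each component of the diagram. The proof uses reduction modulo large primes. Two cancellation properties follow.

## 1. Introduction

Shifted Yangians and their truncations appeared in the study of finite $W$-algebras [1]. For a general Lie algebra the truncations $Y^\lambda_\mu(\bar r)$ were defined in [2] by means of the difference operators of [3]. They depend on two weights $\lambda,\mu$ and on a collection $\bar r$ of complex numbers. They quantize transversal slices in the affine Grassmannian and coincide with quantized Coulomb branches [4]. The family contains the generalized Weyl algebras quantizing the Kleinian singularities of type $A$, and the central quotients of $U(\mathfrak{sl}_n)$ and of parabolic $W$-algebras [5].

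It is natural to ask which members of this family are isomorphic. The difficulty is that there are many automorphisms which preserve neither the filtration nor the weight decomposition. Dixmier answered the question for the central quotients of $U(\mathfrak{sl}_2)$ [6]. Bavula and Jordan did so for generalized Weyl algebras [7], that is, for all two-dimensional slices. Levy solved the analogous problem for Kleinian singularities of type $D$ [8].

One approach to such problems is to reduce modulo a large prime and pass to the centre. It was developed for Weyl algebras in [9, 10] and applied to enveloping algebras in [11]. The large centre of a quantized Coulomb branch in positive characteristic was constructed in [12]. The structure of the algebra over this centre was studied in [13, 14].

In this paper we solve the isomorphism problem for all simply-laced Dynkin diagrams, all dominant $\lambda\ge\mu$ and all parameters. There are three evident sources of isomorphisms: relabelling the diagram, translating the parameters, and changing their sign. We prove that they account for all isomorphic pairs. The centre of a reduction gives the diagram and the weights. The parameters are not visible in the centres that we use. We recover them from the divisor classes of the projective modules at certain singular points.

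Section 2 contains the definitions, and section 3 the necessary geometry. The main theorem is stated and proved in section 4. Section 5 deals with cancellation. The proof of a geometric proposition and two combinatorial lemmas are placed in the appendices.

## 2. Truncated shifted Yangians and notation

Let $I$ be a disjoint union of Dynkin diagrams of types $A,D,E$ with oriented edges. Let $\alpha_i$ be the simple roots, $(\alpha_i,\alpha_i)=2$, and let $\varpi_i$ be the fundamental weights. Fix dominant weights $\lambda,\mu$ with
$$\lambda-\mu=\sum_i v_i\alpha_i,\qquad v_i\in\mathbb Z_{\ge0},$$
and multisets $\bar r^i$ of $n_i=(\lambda,\alpha_i)$ complex numbers.

Let $\mathbb D$ be the algebra of difference operators with rational coefficients in the variables $t_{i,a}$, $1\le a\le v_i$. The operator $u_{i,a}$ shifts $t_{i,a}$ by $1$. Put
$$P_i(z)=\prod_{r\in\bar r^i}(z-r),\qquad Q_i(z)=\prod_a(z-t_{i,a}),$$
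$$E_i=\sum_a\frac{P_i(t_{i,a}-\frac12)\prod_{j\to i}Q_j(t_{i,a}-\frac12)}{\prod_{b\ne a}(t_{i,a}-t_{i,b})}\,u_{i,a}^{-1},\qquad
F_i=\sum_a\frac{\prod_{i\to j}Q_j(t_{i,a}+\frac12)}{\prod_{b\ne a}(t_{i,a}-t_{i,b})}\,u_{i,a}.\tag{2.1}$$
The *truncated shifted Yangian* $Y=Y^\lambda_\mu(\bar r)$ is generated by the $E_i$, the $F_i$ and the coefficients of the $Q_i$. This agrees with [4, Appendix B], since the higher modes of the currents arise from commutators with $\sum_a t_{i,a}^2$. The elements of $Y$ are invariant under $\mathfrak S=\prod_i S_{v_i}$.

Nodes with $v_i=0$ play no role in (2.1). We delete them and **assume throughout that all $v_i\ge1$**. The algebra $Y$ is the tensor product of the algebras attached to the components of $I$.

Let $\mathcal L$ be the list, with multiplicities, of the affine forms $t_{i,a}-r$ for $r\in\bar r^i$ and $t_{i,a}-t_{j,b}$ for $j\to i$. We write $\ell_0$ for the linear part of $\ell\in\mathcal L$. For an integer vector $m=(m_{i,a})$ put
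$$M_m=\prod_{\ell\in\mathcal L}\ \prod_{0\le s<-\ell_0(m)}\bigl(\ell-\tfrac12-s\bigr)\cdot u^m.\tag{2.2}$$
The product $M_mM_{m'}$ is $M_{m+m'}$ multiplied by shifts of those forms for which $\ell_0(m)\ell_0(m')<0$. Up to signs and denominators, the summands in (2.1) are the $M_m$ with $\pm m$ a basis vector.

**Lemma 2.1.** *A change of orientation gives an isomorphic algebra, with generators going to generators. The isomorphism class is also unchanged if the parameters on one component of $I$ are transformed by $r\mapsto\pm r+c$.*

*Proof.* Conjugation by $\Gamma(\ell+\frac12)$ is an automorphism of $\mathbb D$. It removes the factor $\ell-\frac12$ from the shifts lowering $\ell$ and attaches $\ell+\frac12$ to the shifts raising $\ell$. Doing this for all forms of one edge, and changing the signs of some $u_{j,b}$, reverses the edge.

Translations are given by $t\mapsto t+c$. For the change of sign, conjugate in this way by all forms of the component and then substitute $t\mapsto-t$, $u\mapsto u^{-1}$. This takes $E_i,F_i$ to the generators $\pm F_i,\pm E_i$ for the parameters $-\bar r$. ∎

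### 2.1. Notation

Let $W$ be the Weyl group, $w_0$ its longest element, and $x^+$ the dominant element of $Wx$. The support of an element of the root lattice is the set of nodes at which its coefficient is nonzero. If $i,j$ lie in one component, $\beta_{ij}$ denotes the sum of the simple roots along the path from $i$ to $j$. We call it a *path root*. In particular, $\beta_{ii}=\alpha_i$.

Put $\operatorname{wt}(\lambda)=\{x:x^+\le\lambda\}$. We use three facts.

* **(W1)** We have $\operatorname{wt}(\lambda)+\operatorname{wt}(\lambda')=\operatorname{wt}(\lambda+\lambda')$. If $x\in\operatorname{wt}(\lambda)$ and $\gamma$ is a root with $(x,\gamma)>0$, then $x-\gamma\in\operatorname{wt}(\lambda)$.
* **(W2)** If $x$ is dominant and $\beta\le\lambda-x$ is a positive root, then $x\pm\beta\in\operatorname{wt}(\lambda)$.
* **(W3)** The product of two nonzero linear forms cannot vanish on all path roots of a connected diagram.

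The first is standard. For the second, note that $y=x+\beta$ satisfies $y\le\lambda$ and $(y,\gamma)\ge-1$ for all positive roots $\gamma$. If $(y,\alpha_j)=-1$, then $s_jy=y+\alpha_j$ has the same two properties. Hence $y^+\le\lambda$, and $x-\beta$ lies in the $\beta$-string of $y$. The third holds because a quadratic form is determined by its values on the path roots, by induction on the length of the path.

Primes refer to a second set of data $I',\lambda',\mu',\bar r'$.

## 3. Slices in the affine Grassmannian

Let $G$ be the adjoint group with diagram $I$, and let $T$ be its maximal torus. We identify weights with coweights. Let $\mathrm{Gr}^\lambda$ be the $G[[z]]$-orbit of $z^\lambda$ in $\mathrm{Gr}=G((z))/G[[z]]$. Let $G_1[z^{-1}]$ be the kernel of evaluation at $z=\infty$. The slice is
$$X=\mathcal W^\lambda_\mu=\overline{\mathrm{Gr}^\lambda}\cap G_1[z^{-1}]z^\mu .$$
The torus $\mathbb T=T\times\mathbb C^*$ acts on it, the second factor by loop rotation. We need the following known results.

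* **(S1)** [2, 15] The variety $X$ is normal, irreducible and affine, of dimension $2\sum v_i$. Loop rotation makes it a cone with vertex $o=z^\mu$. The action of a unipotent subgroup $U_\mu\subset G[[z]]$ identifies $U_\mu\times X$ with an open subset of $\overline{\mathrm{Gr}^\lambda}$.
* **(S2)** [2, 15] It has symplectic singularities. Its Poisson bracket is $T$-invariant and has degree $-1$. The closures of the symplectic leaves are the $\mathcal W^\nu_\mu$ with $\nu$ dominant and $\mu\le\nu\le\lambda$. The smooth locus is the open leaf.
* **(S3)** [2], [4, Appendix B], [16] Give the $t_{i,a}$ degree $1$. Choose the degrees of the $u_{i,a}$ so that all $E_i$, or alternatively all $F_i$, have degree $1$. This filters $Y$ by finite-dimensional subspaces. The leading symbols form the algebra $\mathbb C[X]\subset\mathbb C(t)[u^{\pm1}]$, whose field of fractions is $\mathbb C(t,u)^{\mathfrak S}$. It is Poisson generated by the symbols of the generators of $Y$. These are coefficients of generalized minors. In particular, the symbol of $z^{-v_i}Q_i(z)$ is a principal minor, whose definition does not involve $\lambda$.

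A diagram isomorphism $\sigma:I\to I'$ with $\sigma\lambda=\lambda'$ and $\sigma\mu=\mu'$ induces an isomorphism $\sigma:X\to X'$ matching these symbols.

Let $i,j$ lie in one component, with $n_i,n_j\ge1$, and with $n_i\ge2$ if $i=j$. Then $\lambda-\beta_{ij}$ is dominant and $\lambda-\beta_{ij}\ge\mu$. We put
$$X_{ij}=\mathcal W^{\lambda-\beta_{ij}}_\mu\subset X.$$

### 3.1. Convolution varieties

Here $I$ and $I'$ are connected. Write $\lambda=\lambda_1+\dots+\lambda_N$ with fundamental $\lambda_k$. Let $\widetilde X$ be the variety of chains $L_0=z^0,L_1,\dots,L_N$ in $\mathrm{Gr}$ such that $L_N\in X$ and each pair $L_{k-1},L_k$ has relative position at most $\lambda_k$. It is a $\mathbb Q$-factorial terminalization of $X$ [2, Theorem 2.7].

The $\mathbb T$-fixed points are the chains $L_k=z^{\nu_k}$ whose steps $\mu_k=\nu_k-\nu_{k-1}$ form an element of
$$\mathcal F=\Bigl\{(\mu_1,\dots,\mu_N):\ \mu_k\in\operatorname{wt}(\lambda_k),\ \sum_k\mu_k=\mu\Bigr\}.\tag{3.1}$$

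Let $H_k$ be the pull-back of the ample generator $\mathcal O(1)$ by $L_k$, and put $\xi_k=H_k-H_{k-1}$. We have $H_0=0$, and $H_N=0$ because $X$ is a normal cone. Let $\delta$ be the character of loop rotation. Up to an overall sign and an additive constant, the weight of $H_k$ at a fixed point is
$$\nu_k+\tfrac12(\nu_k,\nu_k)\,\delta.\tag{3.2}$$

For $1\le k<N$ let $\pi_k$ be the birational map forgetting $L_k$. Let $\lambda_k=\varpi_i$, $\lambda_{k+1}=\varpi_j$ and $\kappa=\varpi_i+\varpi_j-\beta_{ij}$. Over a pair $L_{k-1},L_{k+1}$ in relative position $s$, the fibre is a connected projective variety. Its torus fixed points are the decompositions $s=x+y$ with $x\in\operatorname{wt}(\varpi_i)$, $y\in\operatorname{wt}(\varpi_j)$.

For $s=\kappa$ there are at least two decompositions. For $s\not\le\kappa$ there is only one. Indeed, $\varpi_i+\varpi_j-s$ then misses a node of the path, while $\varpi_i-x$ and $\varpi_j-y$, if nonzero, have connected supports containing $i$ and $j$ respectively. Thus *the exceptional locus of $\pi_k$ maps onto $X_{ij}$*.

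For the birational geometry of these varieties in type $A$, see [17]. In general we have the following.

**Lemma 3.1.**

*(a) The classes $H_1,\dots,H_{N-1}$ form a basis of the divisor class group $\operatorname{Cl}(\widetilde X)$ and generate the nef cone.*

*(b) If $\lambda_k=\lambda_{k+1}$, then $\pi_k$ contracts one divisor, whose class is proportional to $\xi_k-\xi_{k+1}$. Otherwise $\pi_k$ is small, and transposing $\lambda_k,\lambda_{k+1}$ gives a variety isomorphic to $\widetilde X$ in codimension one, with $\xi_k,\xi_{k+1}$ exchanged. In particular, the image of $\xi_k$ in $\operatorname{Cl}(X)$ depends only on $\lambda_k$.*

*(c) Every isomorphism $\phi:X\to X'$ lifts to $\widetilde X\cong\widetilde X'$ for a suitable order of the $\lambda'_k$. There is a sign $\epsilon$ such that*
$$\phi^*\xi'_{k'}=\epsilon\,\xi_k,\qquad k'=k\ \text{ if }\epsilon=1,\qquad k'=N+1-k\ \text{ if }\epsilon=-1.\tag{3.3}$$

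*Proof.* (a) By (S1), $U_\mu\times\widetilde X$ is open in the variety of all chains. Outside codimension two, the latter is an iterated bundle with fibres $\mathrm{Gr}^{\lambda_k}$. Each fibre is an affine bundle over a flag variety, with Picard group generated by $\mathcal O(1)$. Hence the $H_k$ generate $\operatorname{Cl}(\widetilde X)$. They are nef. A curve contracted by $\pi_k$ has positive degree on $H_k$ and degree zero on the other $H_l$. This proves (a).

(b) Consider the open set where $L_{k-1},L_{k+1}$ have relative position $\lambda_k+\lambda_{k+1}$. There the middle term is unique for each of the two orders. The two middle classes satisfy
$$H_k+H_k^{\rm tr}=H_{k-1}+H_{k+1}.$$
Indeed, the difference of the two sides comes from a homogeneous line bundle on the space of such pairs, and its $T$-weight vanishes by (3.2).

Convolution is semismall [18]. Hence a contracted divisor must lie over a stratum of codimension two. Such a stratum exists only when $\lambda_k=\lambda_{k+1}$, and it is then unique, with fibre $\mathbb P^1$. This gives (b).

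(c) Any two terminalizations are isomorphic in codimension one. Call an order of the $\lambda'_k$ *admissible* if it keeps the relative order of equal weights. By (b), the classes $\xi'_k$ are common to all admissible orders.

A general ample class on $\widetilde X$ becomes a movable class $\sum c_k\xi'_k$ with distinct $c_k$. Let $k<l$ be successive occurrences of the same weight. We can make them adjacent in an admissible order. The contracted curves then cover a divisor, so $c_k>c_l$. Thus the order of decreasing $c_k$ is admissible. For this order the class is ample by (a), and the birational map is an isomorphism.

It follows that $N'=N$ and $\phi^*H'_{\tau(k)}=H_k$ for a permutation $\tau$. By (b), the facet of the nef cone opposite to $H_k$ determines the line spanned by
$$H_{k-1}-2H_k+H_{k+1}.$$
In the divisorial case this is the line of the exceptional divisor. In the small case it is spanned by the difference between $H_k$ and the new generator of the adjacent nef cone. Hence $\tau$ preserves adjacency, and so it is the identity or $k\mapsto N-k$. ∎

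## 4. Classification of truncated shifted Yangians

**Theorem 4.1.** *The algebras $Y^\lambda_\mu(\bar r)$ and $Y^{\lambda'}_{\mu'}(\bar r')$ are isomorphic over $\mathbb C$ if and only if there are an isomorphism of unoriented diagrams $\sigma:I\to I'$ and, for each component $C$ of $I$, a sign $\epsilon_C$ and a number $c_C$, such that*
$$\sigma\lambda=\lambda',\qquad\sigma\mu=\mu',\qquad \bar r'^{\,\sigma(i)}=\epsilon_C\,\bar r^i+c_C\quad(i\in C).\tag{4.1}$$

Sufficiency is lemma 2.1. For necessity we first produce an isomorphism of slices. The next statement gives the control over it that we need. Note that $X$ is a product over the components $C$, and that $\operatorname{Cl}(X)$ is the corresponding direct sum.

**Proposition 4.2.** *Let $\phi:X\to X'$ be a Poisson isomorphism. There is a diagram isomorphism $\sigma$ with $\sigma\lambda=\lambda'$ and $\sigma\mu=\mu'$ such that $\sigma^{-1}\phi$ preserves every $X_{ij}$ and acts by a sign $\epsilon_C$ on each summand of $\operatorname{Cl}(X)$.*

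We prove it in appendix A.

### 4.1. The centre modulo $p$

Choose finitely many iterated commutators of the generators whose symbols generate $\mathbb C[X]$. The symbols do not involve $\bar r$. They define a model of $X$ over a localization of $\mathbb Z$.

Let $S\subset\mathbb C$ be a finitely generated ring containing $\frac12$ and the parameters. Let $Y_S$ be the $S$-algebra generated by the generators of $Y$. Finitely many relations in $Y$ lift the commutativity and the defining relations of $\mathbb C[X]$. Adjoining their coefficients and using generic freeness, we may assume that $\operatorname{gr}Y_S=S[X]$ is free over $S$.

For infinitely many primes $p$ there is a homomorphism $S\to\mathbb Z_p$. To see this, specialize $S$ into a number field and take completely split primes. Fix such a homomorphism with $p$ large, and put $\Bbbk=\overline{\mathbb F}_p$ and $Y_\Bbbk=Y_S\otimes_S\Bbbk$. All parameters now lie in $\mathbb F_p$. The variety $X_\Bbbk$ is normal, with function field $\Bbbk(t,u)^{\mathfrak S}$. The map $Y_\Bbbk\to\mathbb D_\Bbbk$ is injective, since it is injective on symbols.

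The centre of $\mathbb D_\Bbbk$ is $\Bbbk(\hat t)[\hat u^{\pm1}]$, where
$$\hat t=t^p-t,\qquad\hat u=u^p.$$
Let $\Delta$ be the product of all $\hat t_{i,a}-\hat t_{i,b}$, $a\ne b$. By Galois descent, the étale base change
$$Y^\Delta=Y_\Bbbk\otimes_{\Bbbk[\hat t]^{\mathfrak S}}\Bbbk[\hat t,\Delta^{-1}]$$
is a subalgebra of $\mathbb D_\Bbbk$ containing every $t_{i,a}$. Commutators with the $t_{i,a}$ separate the summands of (2.1), and the denominators in (2.1) divide $\Delta$. Hence $Y^\Delta$ is generated by $\Bbbk[t,\Delta^{-1}]$ and the $M_m$ with $\pm m$ a basis vector.

The next lemma is a form of the result of [12]. We give a direct proof.

**Lemma 4.3.** *For large $p$, the substitution $f(t,u)\mapsto\hat f=f(\hat t,\hat u)$ identifies $\Bbbk[X]$ with the centre $Z$ of $Y_\Bbbk$. It multiplies degrees by $p$. Up to sign, it takes the Poisson bracket of $X$ to the bracket $\frac1p[\,\cdot\,,\cdot\,]\bmod p$, computed from lifts to $Y_S\otimes\mathbb Z_p$.*

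*Proof.* In characteristic zero, $\operatorname{ad}E_i$ and $\operatorname{ad}F_i$ are locally nilpotent. Indeed, each of them preserves one of the filtrations in (S3) and changes the $T$-weight. Thus $E_i^p$ and $F_i^p$ are central for large $p$.

In particular they commute with the symmetric polynomials in $t$, so they contain only shifts divisible by $p$. Hence each is the sum of the $p$-th powers of its summands. Since $\prod_{s\in\mathbb F_p}(\ell-s)=\ell_0(\hat t)$, they are obtained from the symbols of $E_i$ and $F_i$ by our substitution. Symmetric polynomials in $\hat t$ also lie in $Z$.

We have $[u^p,t^p-t]\equiv-p\,u^p \pmod{p^2}$, which gives the statement about brackets. Poisson generation now implies that $\hat f\in Z$ for all $f\in\Bbbk[X]$.

If $f$ is homogeneous and defined over $\mathbb F_p$, the symbol of $\hat f$ is $f^p$. Therefore $Y_\Bbbk$ is finite over this copy of $\Bbbk[X]$. The description of $Y^\Delta$ shows that $Z\subset\Bbbk(\hat t,\hat u)^{\mathfrak S}$. Normality gives the equality. ∎

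### 4.2. Divisor classes at singular points

Let $y$ be a general $\Bbbk$-point of $X_{ij}$, and let $\Pi$ be the path from $i$ to $j$. By (S3), the restriction of $Q_l$ to $X_{ij}$ is the polynomial $Q_l$ of this smaller slice, multiplied by $z$ if $l\in\Pi$. We can therefore number the coordinates so that $\hat t_{l,1}(y)=0$ for $l\in\Pi$, while the remaining $\hat t_{l,a}(y)$ are nonzero and distinct.

We call the variables $t_{l,1}$, $l\in\Pi$, *active*. We also call a form in $\mathcal L$ active if it involves no other variables. For an active $\ell$ choose an integer $b_\ell$ with
$$\ell-\tfrac12\equiv\ell_0-b_\ell\pmod p.$$

Let $Z_y$ be the completion of $Z$ at $y$, and let $Y_y=Y_\Bbbk\otimes_ZZ_y$. Decompose $1=\sum_c e_c$ into primitive orthogonal idempotents of $Y_y$. Any two such decompositions are conjugate. We will see that each $e_cY_ye_{c'}$ is isomorphic to a fractional ideal of $Z_y$. For fixed $c'$, the divisor classes of these ideals form a multiset $\Omega_y$ in $\operatorname{Cl}(Z_y)$. Up to translation, it is an invariant of the $Z_y$-algebra $Y_y$.

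Its computation is modelled on the splitting of hypertoric algebras into line bundles [13, 14].

**Lemma 4.4.** *To each linear part $h$ of an active form there corresponds a component $D_h$ of the hypersurface $\prod_{\ell\in\mathcal L}\ell_0=0$ in $X_\Bbbk$, independent of $\bar r$ and $y$. The relations among the $D_h$ in $\operatorname{Cl}(Z_y)$ are*
$$\sum_{\ell\text{ active}}\ell_0(m)\,D_{\ell_0}=0,\qquad m\text{ an integer vector}.\tag{4.2}$$
*Up to translation, $\Omega_y$ consists of the classes*
$$f(c)=\sum_{\ell\text{ active}}f_\ell(c)\,D_{\ell_0},\qquad f_\ell(c)=\Bigl\lfloor\frac{\ell_0(c)-b_\ell}{p}\Bigr\rfloor,\tag{4.3}$$
*where $c$ runs over the integer vectors modulo $p$.*

*Proof.* Let $\Theta$ be the product of $\Delta$ and of the $\ell_0(\hat t)$ for inactive $\ell$. It does not vanish at $y$. We claim that
$$Y^\Delta[\Theta^{-1}]=\bigoplus_m\Bbbk[t,\Theta^{-1}]\,M_m.\tag{4.4}$$
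The right side is an algebra containing the generators of the left side. It remains to obtain every $M_m$.

If $\pm m$ is the indicator vector of the active variables on a subinterval of $\Pi$, then $M_m$ is, up to sign, an iterated commutator of generators. Any $m$ supported on the active variables is a sum of such vectors, given by the components of the sets $\{m\ge s\}$ and $\{m\le-s\}$, $s\ge1$. No $\ell_0$ takes opposite signs on two of these summands, so $M_m$ is the product of their operators. Finally, multiplication by generators in the other directions produces only extra factors which are units. This proves (4.4).

Let $X_\Pi$ be the spectrum of the ring spanned, over the polynomials in the active $\hat t$, by the elements
$$\prod_{\ell\text{ active}}\ell_0(\hat t)^{\max(0,-\ell_0(m))}\,\hat u^m,\qquad m\text{ supported on the active variables}.$$
The spectrum of the centre of (4.4) is open in the product of $X_\Pi$ with a smooth variety. The variety $X_\Pi$ is a cone: give $\hat t$ degree $2$ and the displayed element degree $\sum|\ell_0(m)|$. The point $y$ lies over its vertex. Indeed, the active $\hat t$ vanish on the Poisson subvariety $X_{ij}$ near $y$. So do their brackets with the generators attached to intervals, and these brackets return the same generators.

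Let $h$ occur $n_h$ times as the linear part of an active form. Over the general point of the hyperplane $h=0$, the variety $X_\Pi$ is given by an equation $ab=h^{n_h}$, times a smooth factor. There are therefore two divisors over this hyperplane, and $h$ has order one along each. Along the first, all $\hat u^m$ have order zero. Along the second, which we call $D_h$, the order of $\hat u^m$ is $n_hh(m)$. These two divisors are not conjugate under $\mathfrak S$, so they come from different divisors of $X_\Bbbk$.

The complement of all these divisors in $X_\Pi$ is factorial. Its units are generated by constants, the forms $h$ and the $\hat u^m$. Thus $\operatorname{Cl}(X_\Pi)$ is generated by the $D_h$ with relations (4.2). The class group of a normal cone equals that of its local ring at the vertex, and the latter injects into $\operatorname{Cl}(Z_y)$ by faithful flatness.

By Hensel's lemma, each equation $\tau^p-\tau=\hat t_{l,a}$ splits in $Z_y$. Choose roots $\tau_{l,a}$, taking for the active variables the roots which vanish at $y$. The conditions $t=\tau+c$ define orthogonal idempotents $e_c$ with $e_cu^m=u^me_{c+m}$. They are primitive, because $e_cY_ye_c\cong Z_y$.

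Counting the factors of (2.2) which vanish at $y$, we find that $e_cM_m$ is a unit times
$$\prod_{\ell\text{ active}}\ell_0(\hat t)^{\max(0,\,f_\ell(c)-f_\ell(c+m))}\;e_cu^m .$$
Hence $e_cY_ye_{c'}$ is isomorphic to the fractional ideal generated by all the elements
$$\prod_{\ell\text{ active}}\ell_0(\hat t)^{\max(0,\,f_\ell(c)-f_\ell(c')-\ell_0(m))}\;\hat u^m .$$
Its order along $D_h$ is $\sum_{\ell_0=h}\bigl(f_\ell(c)-f_\ell(c')\bigr)$, attained for $h(m)\ll0$. Its order along every other divisor is zero. Its class is therefore $f(c)-f(c')$. ∎

*Proof of theorem 4.1.* Let $Y\cong Y'$. By lemma 2.1 we may assume that the parameters on each component of $I$ and of $I'$ sum to zero. Choose $S$ so that the isomorphism and its inverse are defined over $S$. We also invert in $S$ all nonzero coefficients of the finitely many polynomials
$$\prod_{r\in\bar r'^{\,j}}(z-r)-\prod_{r\in\bar r^i}(z-\epsilon r),\qquad i\in I,\quad j\in I',\quad\epsilon=\pm1.$$
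Then an equality $\bar r'^{\,j}=\epsilon\bar r^i$ holds over $\mathbb C$ as soon as it holds modulo one of our primes.

By lemma 4.3 we obtain Poisson isomorphisms $\phi_p:X_\Bbbk\to X'_\Bbbk$ for infinitely many $p$. The algebra isomorphism and its inverse multiply filtration degrees by at most a constant. By the statement on degrees in lemma 4.3, the same constant bounds $\phi_p^{\pm1}$ for all $p$. A nonprincipal ultraproduct of the fields $\Bbbk$ is isomorphic to $\mathbb C$, so the $\phi_p$ define a Poisson isomorphism $\phi:X\to X'$ over $\mathbb C$.

Apply proposition 4.2 and relabel $Y'$ by $\sigma$, using lemma 2.1. The relabelling takes generators to generators, and hence induces $\sigma$ on the centres. We may thus assume that $X'=X$, that $\phi$ preserves every $X_{ij}$, and that it acts on divisor classes by the signs $\epsilon_C$.

We need the last property only for the finitely many components of $\prod\ell_0=0$. For these it is witnessed by finitely many rational functions. Both properties therefore hold for $\phi_p$ for infinitely many $p$. Fix such a prime, sufficiently large, and fix a component $C$ with sign $\epsilon=\epsilon_C$.

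For $i,j\in C$ choose $y\in X_{ij}$ so that both $y$ and $\phi_p(y)$ are general. The algebras $Y_y$ and $Y'_{\phi_p(y)}$ are isomorphic over $\phi_p$. By lemma 4.4, the multisets $\{f'(c)\}$ and $\{\epsilon f(c)\}$ agree up to translation in the group defined by (4.2). We use this in two cases.

*Case $i=j$.* The group is $\mathbb Z/n_i$, and only one coordinate of $c$ matters. As this coordinate increases, $f(c)$ jumps at the points of $\bar r^i+\frac12$, by their multiplicities. The multiplicities of the successive classes in $\Omega_y$ are therefore proportional to the successive gaps between the points of $\bar r^i$ on the circle $\mathbb Z/p$, zero gaps included. Hence
$$\bar r'^{\,i}=\epsilon\,\bar r^i+c_i\quad\text{in }\mathbb F_p\tag{4.5}$$
for some $c_i$. This is trivially true also for $n_i=1$.

*Case $i\ne j$.* Assign the number $d_h=1/n_i$ to $h=t_{i,1}$, the number $-1/n_j$ to $h=t_{j,1}$, and zero to the other $h=t_{l,1}$. To the edges of $\Pi$ assign signs $d_h=\pm1$ so that $\sum_\ell d_{\ell_0}\ell_0=0$. By (4.2), this defines a homomorphism $d:D_h\mapsto d_h$ with values in $\mathbb Z_{(p)}$.

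The terms of $d(f(c))$ which are linear in $c$ cancel. Each fractional part in (4.3) has mean value $(p-1)/2p$. The mean value of $d$ on the classes (4.3) is therefore
$$-\frac1p\sum_{\ell\text{ active}}d_{\ell_0}\Bigl(b_\ell+\frac{p-1}2\Bigr).$$
A translation changes it by an element of $\mathbb Z_{(p)}$, so the sum in this formula is an invariant modulo $p$. Now $b_\ell+\frac{p-1}2$ is congruent to $r$ for $\ell=t_{l,1}-r$, and to $0$ for an edge. The invariant is thus the arithmetic mean of $\bar r^i$ minus the arithmetic mean of $\bar r^j$. It follows that $c_i=c_j$ in (4.5).

The common value of the $c_i$ is zero, since the parameters on $C$ sum to zero. By the choice of $S$, we obtain $\bar r'^{\,i}=\epsilon\,\bar r^i$ over $\mathbb C$. ∎

## 5. Cancellation properties

**Corollary 5.1.** *Let $Y,Y',Y''$ be truncated shifted Yangians as above. If $Y\otimes Y''\cong Y'\otimes Y''$, or if $\operatorname{Mat}_n(Y)\cong\operatorname{Mat}_n(Y')$ for some $n\ge1$, then $Y\cong Y'$.*

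*Proof.* Tensor products correspond to disjoint unions of diagrams, so the first statement follows from theorem 4.1. Passing to matrices changes neither the centre modulo $p$ nor the degrees of its elements. It multiplies all multiplicities in $\Omega_y$ by $n$. Hence the proof of theorem 4.1 applies and gives (4.1). ∎

## Conclusion

We have classified the truncated shifted Yangians of types $A,D,E$ with dominant shift up to isomorphism. For one node and $v_1=1$, condition (4.1) is the criterion of [7]. For $\lambda=n\varpi_1$ and $\mu=0$ in type $A_{n-1}$, it says that two central quotients of $U(\mathfrak{sl}_n)$ are isomorphic exactly when their central characters are equal or dual.

We have not treated non-simply-laced diagrams or non-dominant $\mu$. In the latter case the slice is in general not a cone, and the argument of appendix A does not apply.

## Appendix A. Proof of proposition 4.2

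**Step 1. Equivariance.** The vertex is the only zero-dimensional leaf, so $\phi(o)=o'$. We first make $\phi$ compatible with the tori. Related statements for general symplectic singularities can be found in [19, 20].

Let $A$ be the completion of $\mathbb C[X]$ at $o$, with maximal ideal $\mathfrak m$. Let $\mathcal G$ be the group of automorphisms of $A$ which multiply the bracket by a constant. It is the inverse limit of its images in $\operatorname{Aut}(A/\mathfrak m^n)\times\mathbb C^*$, $n\ge2$. These images are linear algebraic groups, and the transition maps have unipotent kernels. Lifting step by step, we see that any two maximal tori of $\mathcal G$ are conjugate by a finite product of elements of one-parameter subgroups.

Such products do not affect the assertion of the proposition. Indeed, $\mathcal G$ permutes the finitely many leaf closures, and it acts on $\operatorname{Cl}(A)$. Since $X$ is a cone with rational singularities, $\operatorname{Cl}(A)=\operatorname{Cl}(X)$ [21], and this group is finitely generated. A divisible group acts trivially on a finite set and on a finitely generated abelian group.

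Next we describe the Zariski tangent space $T_oX$. By (S1), it is a subspace of
$$\mathfrak g((z))\big/\bigl(\mathfrak g[[z]]+\operatorname{Ad}_{z^\mu}\mathfrak g[[z]]\bigr)$$
stable under $\mathfrak t[[z]]$. Its nonzero $T$-weights form a set $R$ of roots. Stability under $z\mathfrak t$ shows that, for $\alpha\in R$, the weight $\alpha+k\delta$ occurring with the largest $k$ is
$$\tilde\alpha=\alpha+\bigl(\min(0,(\alpha,\mu))-1\bigr)\delta.\tag{A.1}$$

The set $R$ contains $\pm\beta$ for every path root $\beta$. Indeed, an $SL_2$ computation shows that the root subgroups with weights $\widetilde{\pm\beta}$ move $o$ into the $G[[z]]$-orbit of $z^{\mu+\beta}$, and $\mu+\beta\in\operatorname{wt}(\lambda)$ by (W2). There are also $T$-invariant functions of degree one, such as $\sum_at_{i,a}$. Hence $\mathbb T$ acts faithfully.

We claim that $\mathbb T$ is a maximal torus of $\mathcal G$. A torus containing $\mathbb T$ preserves the grading, so it acts on $X$. Let $\xi$ be a vector field of this torus which preserves the symplectic form $\omega$. The form $\iota_\xi\omega$ is closed and has degree one. It is therefore the differential of its contraction with the Euler field, which is a $T$-invariant function of degree one. Such functions are dual to a subspace of $\mathfrak tz^{-1}$. Thus the torus has dimension at most $|I|+1$, as claimed.

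We may consequently replace $\phi$ by an isomorphism of completions which takes $\mathbb T$ to $\mathbb T'$. It preserves $\delta$, because $\delta$ is determined by the action on $\omega$. It comes from an isomorphism $X\to X'$, because $\mathbb C[X]$ is the sum of the weight spaces of $A$.

**Step 2. The diagram and $\mu$.** The induced map of character lattices gives an isomorphism $g$ of root lattices with $gR=R'$. It sends $\tilde\alpha$ to $\widetilde{g\alpha}$.

If $i,j$ are adjacent, then $g\alpha_i$, $g\alpha_j$ and their sum are roots. The same holds for $g^{-1}$, so $g$ matches the components. Each factor of $X$ is the fixed locus of the tori of the other factors. Hence $\phi$ restricts to isomorphisms of the factors. The product of these restrictions has the same differential at $o$ as $\phi$. It differs from $\phi$ by a pro-unipotent element of $\mathcal G$, which lies in a one-parameter subgroup. We may therefore assume that $I$ and $I'$ are connected.

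By (A.1),
$$\tilde\beta+\widetilde{-\beta}=-\bigl(|(\beta,\mu)|+2\bigr)\delta.$$
Thus $(g\beta,\mu')^2=(\beta,\mu)^2$ for all path roots $\beta$. By (W3), there is a sign $\eta$ such that $(gx,\mu')=\eta(x,\mu)$ for all $x$.

Take a generic linear form close to $\mu$ and positive on the simple roots. The map $\eta g$ transports it to a regular form close to $\mu'$. An element of the stabilizer of $\mu'$ in $W'$ makes this form dominant. That element is represented in a connected Levi subgroup acting on $X'$, so we may compose $\phi$ with it.

Now $\eta g$ maps the positive roots in $R$ onto the positive roots in $\eta R'$. Both sets contain all simple roots, so simple roots go to simple roots. Adjacency is preserved, since $i,j$ are adjacent exactly when $\alpha_i+\alpha_j\in R$.

We identify $I'=I$ and $\mu'=\mu$ in this way. If $\eta=1$, the map of character lattices is the identity. If $\eta=-1$, it is $x\mapsto-x-(x,\mu)\delta$.

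**Step 3. The weight $\lambda$.** Lift $\phi$ as in lemma 3.1(c) and compare the weights (3.2) at corresponding fixed points. Two linearizations of a line bundle differ by a constant character. For $\eta=1$ we obtain
$$\nu'_{\tau(k)}=\nu_k+a_k,$$
where $a_k$ and $(a_k,\nu_k)$ do not depend on the fixed point. By (W1) and lemma B.1, the values of $\nu_k$ lie in no affine hyperplane. Hence $a_k=0$. For $\eta=-1$ the same argument gives $\nu'_{\tau(k)}=\mu-\nu_k$.

If $\epsilon=\eta$, the steps satisfy $\mu'_{k'}=\mu_k$. For $N\le2$ we can always arrange this, because (3.3) then holds with either sign.

Suppose that $N\ge3$ and $\epsilon\ne\eta$. Then
$$\mu'_{k'}=-\mu_k\quad(1<k<N),\qquad\mu'_{k'}=\mu-\mu_k\quad(k=1,N).$$
The sign and the matching in (3.3) are determined by $\phi^*$, so they are the same for all admissible orders. Let $V$ be the set of values of $\mu_1$. The set of values of $\mu'_{1'}$ is $\mu-V$. It is also $-V$. If $\lambda_1\ne\lambda_2$, we see this by transposing the first two weights. If $\lambda_1=\lambda_2$, then $\lambda'_{1'}=\lambda'_{2'}$ by lemma 3.1(b), and we use the second step. Thus $\mu=0$, and we may change the identification of diagrams by $-w_0$.

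In all cases, after numbering the $\lambda'_k$ according to the matching, the sets (3.1) coincide: $\mathcal F'=\mathcal F$. We also have $\dim X=\dim X'$.

Any two indices with different weights $\varpi_i,\varpi_j$ are adjacent in some admissible order. The exceptional locus of the corresponding contraction maps onto $X_{ij}$, whose codimension is $2\operatorname{dist}(i,j)+2$. Hence the matching preserves the distances between the nodes.

Lemma B.2 now gives a diagram automorphism $\sigma$ fixing $\mu$ such that $\lambda'_k=\sigma\lambda_k$ for all $k$. For $N=2$ we may have to exchange the two indices. Since $\xi_1=-\xi_2$, this only changes $\epsilon$.

The $\xi_k$ generate $\operatorname{Cl}(X)$, so $\sigma^{-1}\phi$ acts on this group by $\epsilon$. It preserves each $X_{ij}$, because $X_{ij}$ is the image of the exceptional locus of a contraction. ∎

## Appendix B. Two lemmas on weights

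In this appendix $I$ is connected.

**Lemma B.1.** *Let $\lambda=\kappa_1+\kappa_2$ with nonzero dominant $\kappa_1,\kappa_2$. Then the set $\Sigma=\{x\in\operatorname{wt}(\kappa_1):\mu-x\in\operatorname{wt}(\kappa_2)\}$ lies in no affine hyperplane.*

*Proof.* Suppose that $(a,\cdot)$ is constant on $\Sigma$. Take $x\in\Sigma$ maximal in the dominance order, and put $y=\mu-x$. If $(x,\alpha_j)<0$, then $(y,\alpha_j)>0$, and $x+\alpha_j\in\Sigma$ by (W1). Hence $x$ is dominant.

The support of $\kappa_2-y$ is all of $I$. Otherwise there is a node $j$ outside it with $(y,\alpha_j)>0$: take a neighbour of the support, or use $\kappa_2\ne0$ if the support is empty. Since $v_j\ge1$, we have $\alpha_j\le\kappa_1-x$. Then $x+\alpha_j\in\Sigma$ by (W2), which contradicts maximality.

Write $y=wy^+$ with $w$ of minimal length, and let $K$ be the support of $y^+-y$. The positive roots $\zeta$ with $(y,\zeta)<0$ span the same space as the simple roots of $K$. Each satisfies $(x,\zeta)>0$, so $x-\zeta\in\Sigma$. Thus $a\perp K$ and $wa=a$.

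It remains to show that $a\perp J$ for each component $J$ of the support of $\kappa_2-y^+$. For a path root $\beta$ of $J$ and $\gamma=\pm w\beta$, we have $y+\gamma\in\operatorname{wt}(\kappa_2)$ by (W2). There are three cases.

* Suppose $x\not\perp wJ$. Then $x-\gamma\in\Sigma$ whenever $(x,\gamma)>0$. So $(x,w\beta)(a,\beta)=0$ for all $\beta$, and (W3) applies.
* Suppose $x\perp wJ$, but some $\zeta$ as above is not orthogonal to $wJ$. If $(\zeta,\gamma)<0$, then $(x-\zeta,\gamma)>0$ and $(y+\gamma,\zeta)<0$, so $x-\zeta-\gamma\in\Sigma$. Thus $(\zeta,w\beta)(a,\beta)=0$ for all $\beta$, and (W3) applies again.
* Otherwise $K\perp J$. Connectedness gives $J=I$, and then $x=0$. All roots belong to $\operatorname{wt}(\kappa_1)$, so every $-\gamma$ lies in $\Sigma$.

Hence $a=0$. ∎

**Lemma B.2.** *Let two sequences of fundamental weights $(\lambda_k)$ and $(\lambda'_k)$ have the same nonempty set $\mathcal F$, and let $\dim X=\dim X'$. Suppose that whenever $\lambda_j\ne\lambda_k$, the distance between their nodes equals the distance between the nodes of $\lambda'_j$ and $\lambda'_k$. Then one of the following holds:*

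* *$\lambda'_k=\lambda_k$ for all $k$;*
* *$N=2$ and $(\lambda'_1,\lambda'_2)=(\sigma\lambda_2,\sigma\lambda_1)$, where either $\sigma=1$, or $\sigma=-w_0$ and $\mu=0$.*

*Proof.* We begin with two observations.

(i) A fundamental weight is determined by its class modulo the root lattice and its pairing with the sum $2\rho$ of the positive roots. The weights of type $A$ and the spinor weights of type $D$ are determined by their classes. For the others the pairings are, in Bourbaki's numbering:

| Type | $(2\rho,\varpi_i)$ |
|---|---|
| $D_n$, $i\le n-2$ | $i(2n-1-i)$ |
| $E_6$ | $16,22,30,42,30,16$ |
| $E_7$ | $34,49,66,96,75,52,27$ |
| $E_8$ | $92,136,182,270,220,168,114,58$ |

The repeated values in $E_6$ belong to different classes.

(ii) Let $x<\varpi_a$ be dominant, and let $J$ be the support of $\varpi_a-x$. Then $J$ is connected and contains $a$, and $x$ is positive on the neighbours of $J$. The diagram $J$ is not of type $A$, since the fundamental weights of type $A$ are minuscule. Let $J_0$ be the set of nodes of $J$ orthogonal to $x$. If $J$ is of type $D$, then $J_0=J$, because the dominant weights below $\varpi_s$ are $\varpi_{s-2},\varpi_{s-4},\dots$, with $\varpi_0=0$. If $J$ is of type $E$, pairing with its highest root shows that $x$ has at most three nonzero labels on $J$. Thus $|J_0|\ge3$.

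Call an index $k$ *deficient* for $(\lambda_j)$ if $\mu_k\notin W\lambda_k$ for every element of $\mathcal F$. Let $k$ be deficient. Choose an element of $\mathcal F$ with the longest possible $\mu_k=wx$, where $x$ is dominant, and define $J,J_0$ as in (ii). By (W2) and maximality, for $j\ne k$ we have
$$\mu_j-w\alpha_i\notin\operatorname{wt}(\lambda_j)\quad(i\in J),\qquad\mu_j+w\alpha_i\notin\operatorname{wt}(\lambda_j)\quad(i\in J_0).\tag{B.1}$$
In particular, $\mu_j\perp wJ_0$.

We claim that $\mu_j\in W\lambda_j$ for all $j\ne k$. Otherwise let $J^*$ be the support of $\lambda_j-\mu_j^+$, and consider the subdiagram of the nodes orthogonal to $\mu_j^+$. A component of it which meets $J^*$ lies in $J^*$. Its roots can be added to $\mu_j^+$ within $\operatorname{wt}(\lambda_j)$, by (W2) and conjugacy. So (B.1) embeds the root system of $J_0$ into that of the diagram obtained by deleting $J^*$ and its neighbours. This diagram is of type $A$, and it has at most two nodes if $I$ is of type $E$. This contradicts (ii).

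Thus each sequence has at most one deficient index. If $j$ is deficient for neither sequence, then $\lambda_j\le\lambda'_j\le\lambda_j$. If at most one index remains, the equality of dimensions and (i) give the first alternative.

Suppose then that $k$ is deficient for $(\lambda_j)$ and that $l\ne k$ is deficient for $(\lambda'_j)$. Write $\lambda_k=\varpi_a$, $\lambda'_k=\varpi_b$ and $\lambda_l=\varpi_c$. In the element chosen above we have $x=\varpi_b$. For a node $m$, let $I_m$ be the component of $I\setminus\{m\}$ containing the trivalent node. The only possible neighbour of $J$ is $b$, so $J=I$ or $J=I_b$. Symmetrically, the support $J'$ of $\lambda'_l-\lambda_l$ is $I$ or $I_c$.

Let $J=I$. By (B.1), each $w^{-1}\mu_j$ with $j\ne k$ is a lowest weight orthogonal to all $\alpha_i$, $i\ne b$. So $\mu_j=-\mu_k$. Acting by $W$ on $\mu_k$ and $\mu_l$ alone gives other maximal elements of $\mathcal F$, and this excludes a third index. Hence $N=2$, $\mu=0$ and $\lambda'_k=-w_0\lambda_l$. By (i), $\lambda'_l=-w_0\lambda_k$. The case $J'=I$ is the same.

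Let $J=I_b$ and $J'=I_c$. Suppose there is a third index, with weight $\varpi_m$ in both sequences. The node $m$ must be equidistant from $a$ and $b$. By (B.1), the root system of $I_b$ embeds into that of $I\setminus\{m\}$. So $I_m$ is not of type $A$, and $|I_m|\ge|I_b|$. Two possibilities remain.

* If $m\notin I_b$, the path from $m$ to $a$ passes through $b$.
* If $m\in I_b$, then $I$ is of type $E$, and $m,b$ lie on different arms, at distance at least two from the trivalent node. Then $b$ is farther from $m$ than every node of $I_b$.

Both contradict equidistance, so $N=2$.

By (B.1) and its counterpart for $l$, the root systems of $I_b$ and $I_c$ embed into each other. So they are isomorphic. Either $b=c$, or $I=E_6$ and $\{b,c\}=\{1,6\}$. In the first case $\lambda'_k=\lambda_l$. In the second, $\mu_k$ and $\mu_l$ have equal length, lie in different orbits, and are orthogonal to the same root system of rank five. Hence $\mu_l=-\mu_k$, so $\mu=0$ and $\lambda'_k=-w_0\lambda_l$. In both cases (i) gives the second alternative. ∎

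## References

1. J. Brundan, A. Kleshchev, *Shifted Yangians and finite W-algebras*, Adv. Math. 200 (2006).
2. J. Kamnitzer, B. Webster, A. Weekes, O. Yacobi, *Yangians and quantizations of slices in the affine Grassmannian*, Algebra Number Theory 8 (2014), arXiv:1209.0349.
3. A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, *On a class of representations of the Yangian and moduli space of monopoles*, Comm. Math. Phys. 260 (2005).
4. A. Braverman, M. Finkelberg, H. Nakajima, *Coulomb branches of 3d N=4 quiver gauge theories and slices in the affine Grassmannian*, with appendices by these authors and J. Kamnitzer, R. Kodera, B. Webster, A. Weekes, Adv. Theor. Math. Phys. 23 (2019).
5. B. Webster, A. Weekes, O. Yacobi, *A quantum Mirković–Vybornov isomorphism*, Represent. Theory 24 (2020).
6. J. Dixmier, *Quotients simples de l'algèbre enveloppante de sl₂*, J. Algebra 24 (1973).
7. V. Bavula, D. Jordan, *Isomorphism problems and groups of automorphisms for generalized Weyl algebras*, Trans. Amer. Math. Soc. 353 (2001).
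8. P. Levy, *Isomorphism problems of noncommutative deformations of type D Kleinian singularities*, Trans. Amer. Math. Soc. 361 (2009).
9. Y. Tsuchimoto, *Endomorphisms of Weyl algebra and p-curvatures*, Osaka J. Math. 42 (2005).
10. A. Belov-Kanel, M. Kontsevich, *Automorphisms of the Weyl algebra*, Lett. Math. Phys. 74 (2005).
11. A. Tikaradze, *On automorphisms of enveloping algebras*, Int. Math. Res. Not. (2020).
12. G. Lonergan, *Steenrod operators, the Coulomb branch and the Frobenius twist*, Compos. Math. 157 (2021).
13. M. McBreen, B. Webster, *Homological mirror symmetry for hypertoric varieties I*, Geom. Topol. 28 (2024).
14. B. Webster, *Coherent sheaves and quantum Coulomb branches I: tilting bundles from integrable systems*, arXiv:1905.04623.
15. A. Malkin, V. Ostrik, M. Vybornov, *The minimal degeneration singularities in the affine Grassmannians*, Duke Math. J. 126 (2005), arXiv:math/0305095.
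16. A. Weekes, *Generators for Coulomb branches of quiver gauge theories*, arXiv:1903.07734.
17. R. Yamagishi, *Crepant resolutions of a Slodowy slice in a nilpotent orbit closure in sl_N(C)*, arXiv:1407.3139.
18. I. Mirković, K. Vilonen, *Geometric Langlands duality and representations of algebraic groups over commutative rings*, Ann. of Math. 166 (2007).
19. Y. Namikawa, *Equivalence of symplectic singularities*, Kyoto J. Math. 53 (2013), arXiv:1102.0865.
20. Y. Namikawa, Y. Odaka, *Canonical torus action on symplectic singularities*, arXiv:2503.15791.
21. H. Flenner, *Divisorenklassengruppen quasihomogener Singularitäten*, J. reine angew. Math. 328 (1981).
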